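# Hidden-flavor pentaquarks in the heavy-quark limit of the constituent quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $Q\bar Qqqq$ system with the AL1 interaction, keeping every color, spin and orbital configuration allowed by the Pauli principle. It has been proposed that the color-Coulomb force generates a family of bound pentaquarks by locking the heavy pair into a color singlet. We prove that, when this force dominates, the pair decouples instead. For heavy-quark masses $M\ge 70$ GeV, no spin–isospin channel has a bound state. In any fixed energy range above threshold, embedded states and resonances are also absent for large $M$, and we obtain the leading term of the scattering matrix. It is an attractive contact interaction between the quarkonium and each light quark, of strength proportional to $M^{-5/2}$. The bounds do not reach the charm and bottom masses.

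## I. INTRODUCTION

The $P_c$ structures observed by LHCb [1] have turned hidden-flavor pentaquarks into a test of quark dynamics. In a constituent model the parameters are fixed by ordinary hadrons, so the existence of pentaquarks becomes a well-defined five-body problem.

Garcilazo and Valcarce [2] proposed a simplification. The Coulomb binding of a color-singlet $Q\bar Q$ pair grows with the heavy-quark mass $M$. They therefore froze the pair in that state and solved Faddeev equations for three clusters. They obtained several bound states, associated five of them with the $P_c$ data, and suggested that the same mechanism binds quarkonium to nuclei. The extension to bottom gave deeper binding [3].

The unrestricted problem has been studied numerically [4–6]. The most recent calculation [6] finds a hidden-charm state with isospin $1/2$ and spin $5/2$, bound by $2.4(4)$ MeV, and no bottom counterpart. Variational calculations can establish binding, but they cannot exclude it. On the analytic side, Assi, Grebe and Wagman [7] showed that products of color singlets do not bind when all quarks are heavy and the potentials are perturbative. They left open the analytic treatment of the other color configurations.

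Here we treat the limit that motivates Ref. [2] without truncating the Hilbert space. Linear confinement, the chromomagnetic force, hidden color and the open-flavor channels are all included. We exclude bound states above an explicit mass, exclude resonances at large mass, and determine the interaction that remains.

Section II presents the model, and Sec. III derives the necessary bounds. Section IV states, proves and discusses the results, and Sec. V summarizes them. Two appendices contain the baryon estimates and the calculation of the leading amplitude.

## II. DYNAMICAL MODEL

Particles 1, 2 and 3 are light quarks of mass $m$, particle 4 is $Q$, and particle 5 is $\bar Q$. The indices $i,j$ refer to light quarks and $k,l$ to any particle. All quantities are in powers of GeV. The AL1 Hamiltonian [8] is

$$
H=T+\sum_{k<l}c_{kl}v_{kl},\qquad c_{kl}=-\tfrac34\,\mathbf t_k\cdot\mathbf t_l,\qquad
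v_{kl}=\lambda r_{kl}-\frac{\kappa}{r_{kl}}+f_{kl}(r_{kl})\,\boldsymbol\sigma_k\cdot\boldsymbol\sigma_l , \tag{1}
$$

where the $\mathbf t_k$ are the color generators and

$$
f_{kl}(r)=F_{kl}e^{-r^2/r_0^2},\qquad F_{kl}=\frac{2\kappa'}{3\sqrt\pi\,m_km_lr_0^3},\qquad r_0=1.6553\left(\frac{2m_km_l}{m_k+m_l}\right)^{-0.2204}.
$$

The parameters are $\lambda=0.1653$, $\kappa=0.5069$, $\kappa'=1.8609$ and $m=0.315$. For $M\ge1$, the inequality $re^{-r^2/r_0^2}\le r_0/\sqrt{2e}$ and the definitions give

$$
rf_{qq}\le0.664,\qquad rf_{qQ}\le\frac{0.284}{M},\qquad F_{qQ}\le\frac{0.362}{M},\qquad F_{QQ}\le\frac{0.155}{M^{4/3}} . \tag{2}
$$

$H$ acts on overall color singlets that are antisymmetric in the light quarks. On such states $\sum_{l\ne k}c_{kl}=1$, so the constant term of AL1 is a common shift. We drop it together with the rest masses. The isospin $I$ and the total quark spin $S$ are conserved.

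Let $\mathbf r=\mathbf r_4-\mathbf r_5$, and let $\mathbf x_i$ be the position of quark $i$ relative to the center of the heavy pair. Set

$$
\mathbf R=\tfrac13\sum_i\mathbf x_i,\qquad \boldsymbol\xi_i=\mathbf x_i-\mathbf R,\qquad \varrho^2=\sum_{i<j}r_{ij}^2 .
$$

The momenta conjugate to $\mathbf x_i$ and $\mathbf R$ are $\mathbf p_i$ and $\mathbf p=\sum_i\mathbf p_i$. Then

$$
T=\frac{p_r^2}{M}+T_B+\frac{p^2}{2\mu}=\frac{p_r^2}{M}+T_q+\frac{p^2}{4M},\qquad T_q=\sum_i\frac{p_i^2}{2m},
$$

where $T_B$ is the internal kinetic energy of the three light quarks and $\mu=6mM/(3m+2M)<3m$.

The color space has three dimensions. It consists of the singlet–singlet state $|1\rangle$ used in Ref. [2] and two octet–octet states. The vectors $\nu_i=c_{i4}|1\rangle=-c_{i5}|1\rangle$ lie in the octet–octet plane. In the state $|1\rangle$ one has $\langle t_4^at_4^b\rangle=\delta^{ab}/6$ and $\langle\mathbf t_i\cdot\mathbf t_j\rangle=-2/3$ for $i\ne j$. Hence

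$$
\nu_i\cdot\nu_j=\tfrac1{16}(3\delta_{ij}-1),\qquad \Big|\sum_ia_i\nu_i\Big|^2=\tfrac1{16}\sum_{i<j}(a_i-a_j)^2 . \tag{3}
$$

The singlet block of $H$ and its coupling to the octets are therefore

$$
H_1=h+h_B+\frac{p^2}{2\mu},\qquad W=\sum_i\nu_i\,(v_{i4}-v_{i5}), \tag{4}
$$

with $h=p_r^2/M+v_{45}$ and $h_B=T_B+\frac12\sum_{i<j}v_{ij}$.

No potential in $H_1$ depends on $\mathbf R$. This cancellation is known [7,9], and it holds for every $M$. The binding found in Refs. [2,3] is thus not a property of Eq. (1) restricted to $|1\rangle$. Any binding has to come from $W$.

The confining term $V_L=\lambda\sum_{k<l}c_{kl}r_{kl}$ is a nonnegative matrix. Indeed, $r=\pi^{-2}\int d^3q\,(1-\cos\mathbf q\cdot\mathbf r)/q^4$ and $\sum_k\mathbf t_k=0$ imply

$$
V_L=\frac{3\lambda}{8\pi^2}\int\frac{d^3q}{q^4}\sum_a\rho_a(\mathbf q)^\dagger\rho_a(\mathbf q)\ge0,\qquad \rho_a(\mathbf q)=\sum_kt_k^ae^{i\mathbf q\cdot\mathbf r_k}. \tag{5}
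$$

Let $\phi_s$ and $\epsilon_s$ be the ground state and ground-state energy of $h$ for pair spin $s=0,1$. They satisfy $0\le\epsilon_1-\epsilon_0\le4F_{QQ}$. Let $E_{\rm th}$ be the lowest eigenvalue of $h+h_B$ in a given channel $(I,S)$. Appendix A shows that, for $M\ge70$,

$$
E_{\rm th}\le\epsilon_0+2\qquad\text{in all six channels.} \tag{6}
$$

## III. THE FIVE-BODY PROBLEM

Let $P$ project on the states in which the heavy pair is a color singlet with wave function $\phi_0$ or $\phi_1$, according to its spin. Write $\bar P=1-P$ and

$$
\Psi=u+\chi,\qquad u=P\Psi,\qquad \chi=\bar P\Psi .
$$

Then $PHP=H_1P$ and $\bar PHP=WP$. The component $\chi$ contains both the excited quarkonia and all octet configurations. Projection on a tightly bound pair was used for atomic systems by Thirring and by Gridnev and Greiner [10].

We repeatedly use the Hardy and hydrogen inequalities. For a three-dimensional coordinate $\mathbf x$, any fixed $\mathbf y$ and $\tau>0$, they read

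$$
\big\|\psi/|\mathbf x-\mathbf y|\big\|\le2\|\nabla\psi\|,\qquad -\tau\nabla^2-\frac{\alpha}{|\mathbf x-\mathbf y|}\ge-\frac{\alpha^2}{4\tau}. \tag{7}
$$

Operator inequalities are meant as quadratic forms. They are derived for rapidly decaying functions and extended by closure.

### A. The heavy pair

Let $h_C=p_r^2/M-\kappa/r$. Its ground state $\phi_C$ has binding energy $E_C=M\kappa^2/4$ and Bohr radius $a=2/(M\kappa)$. Define $\delta=3\lambda/(M\kappa)+3F_{QQ}$. Using $\phi_C$ as a trial function gives

$$
\epsilon_s\le-E_C+\delta,\qquad \langle\phi_s,h_C\phi_s\rangle\le-E_C+\delta . \tag{8}
$$

The hydrogen spectrum gives $h_C\ge-\frac14E_C-\frac34E_C|\phi_C\rangle\langle\phi_C|$. Together with Eq. (8), this yields

$$
\tfrac34E_C\big(1-\langle\phi_C,\phi_s\rangle^2\big)\le\delta . \tag{9}
$$

A unit vector orthogonal to $\phi_s$ has squared overlap at most $1-\langle\phi_C,\phi_s\rangle^2$ with $\phi_C$. Hence $h_C\ge-\frac14E_C-\delta$ on such vectors. In the octet sector the Coulomb operator is $h_8=p_r^2/M+\kappa/(8r)\ge0$. Therefore

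$$
h_c\equiv\frac{p_r^2}{M}-c_{45}\frac\kappa r\ \ge\ -\tfrac14E_C-\delta\qquad\text{on the range of }\bar P . \tag{10}
$$

On odd functions, $h-\epsilon_s\ge\frac34E_C-\delta$. As in Ref. [11], the dipole sum rule $\sum_\alpha\langle r_\alpha\phi_s,(h-\epsilon_s)r_\alpha\phi_s\rangle=3/M$ then bounds the size of the pair:

$$
\bar r^2\equiv\max_s\langle r^2\rangle_s\le\frac{3}{M(\frac34E_C-\delta)} . \tag{11}
$$

We also need $\langle r^4\rangle_s=O(M^{-4})$. For large $M$ one has $h-\epsilon_s\ge\frac12E_C-\kappa/r$. Taking the expectation value in $r^2\phi_s$ gives

$$
\tfrac12E_C\langle r^4\rangle\le\kappa\langle r^3\rangle+\frac{4\bar r^2}{M},
$$

and the claim follows from $\langle r^3\rangle\le\bar r\langle r^4\rangle^{1/2}$.

### B. The light quarks

We control the attractive terms that involve light quarks with three fractions $\theta_1,\theta_2,\theta_3$ of $T_q$.

**Light pairs.** By Eq. (2), the Coulomb and chromomagnetic terms of a light pair are together at least $-\alpha/r_{ij}$. In either color state, one may take $\alpha=1.25$ for pair spin 0 and $\alpha=0.254$ for pair spin 1. The three spin-0 projectors sum to at most $3/2$, so

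$$
\sum_{i<j}\alpha^2\le\tfrac32(1.25^2+0.254^2)<2.441 .
$$

The relative momenta satisfy $\sum_{i<j}p_{ij}^2=\frac32mT_B$. By Eq. (7), these terms plus $\theta_1T_B$ are at least $-3m(2.441)/(8\theta_1)\ge-0.289/\theta_1$. Note that $T_B\le T_q$.

**Coulomb attraction to $\bar Q$.** Write $c_{k5}=\frac98\Pi_k-\frac18\le\Pi_k$, where $\Pi_k$ projects the pair $(k5)$ on a color singlet. Since $\sum_kc_{k5}=1$, we have $\sum_i\Pi_i\le4/3$. These terms plus $\theta_2T_q$ are at least $-2m\kappa^2/(3\theta_2)\ge-0.054/\theta_2$.

**Coulomb attraction to $Q$.** Here $c_{i4}\le1/2$, and the corresponding bound is $-3m\kappa^2/(8\theta_3)\ge-0.031/\theta_3$.

Now optimize at fixed $\theta=\theta_1+\theta_2+\theta_3$, using $(\sqrt{0.289}+\sqrt{0.054}+\sqrt{0.031})^2<0.90$. We drop $V_L$ by Eq. (5) and bound the remaining spin terms by their norms. For $0<\theta\le1$ this gives

$$
H\ge h_c+(1-\theta)T_q-\frac{0.90}{\theta}-\tfrac{27}{2}F_{qQ}-3F_{QQ}. \tag{12}
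$$

### C. Coupling between the two sectors

Split $W=W_C+W_L+W_S$ into its Coulomb, linear and spin parts.

The Coulomb part is $W_C=\kappa\sum_i\nu_id_i$, with $d_i=1/r_{i5}-1/r_{i4}$. Since $r_{i4}+r_{i5}\ge2x_i$,

$$
|d_i|\le\frac{r}{r_{i4}r_{i5}}\le\frac{r}{2x_i}\left(\frac1{r_{i4}}+\frac1{r_{i5}}\right). \tag{13}
$$

Applying Hardy's inequality to $\chi$ gives

$$
|\langle\chi,W_Cu\rangle|\le\frac{\kappa\bar r}{\sqrt2}\sum_i\|\mathbf p_i\chi\|\,\|u/x_i\| . \tag{14}
$$

For the linear part, put $\mathbf y_i=\mathbf x_i+t\mathbf r$, so that $r_{i4}-r_{i5}=-\int_{-1/2}^{1/2}\mathbf r\cdot\hat{\mathbf y}_i\,dt$. We have $|\hat{\mathbf y}_i-\hat{\mathbf y}_j|^2\le r_{ij}^2/(y_iy_j)$ and $|r_{i4}-r_{i5}|\le r$. Equation (3) then gives two pointwise bounds:

$$
|W_L|^2\le\frac{\lambda^2r^2}{32}\sum_{i<j}r_{ij}^2\int_{-1/2}^{1/2}\!dt\left(\frac1{y_i^2}+\frac1{y_j^2}\right),\qquad |W_L|^2\le\frac{\lambda^2r^2}{2}. \tag{15}
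$$

For the spin part, Eq. (2) gives

$$
\|W_Su\|\le\frac{3}{\sqrt8}\,\frac{0.284}{M}\sum_i\big(\|u/r_{i4}\|+\|u/r_{i5}\|\big). \tag{16}
$$

At fixed internal coordinates, each distance in a denominator of Eqs. (14)–(16) has the form $|\mathbf R+\text{const}|$. We can therefore apply Hardy's inequality in $\mathbf R$. Using also $\sum_i\|\mathbf p_i\chi\|\le\sqrt{6m}\,\|T_q^{1/2}\chi\|$, we obtain

$$
\begin{aligned}
|\langle\chi,W_Cu\rangle|&\le\kappa\sqrt{12m}\;\bar r\,\|T_q^{1/2}\chi\|\,\|\mathbf pu\|,\\
\|W_Lu\|&\le\lambda\bar r\,\min\Big\{\tfrac12\|\varrho\,\mathbf pu\|,\ \tfrac1{\sqrt2}\|u\|\Big\},\\
\|W_Su\|&\le\frac{3.62}{M}\,\|\mathbf pu\| .
\end{aligned} \tag{17}
$$

## IV. RESULTS

**Theorem 1.** *Let $M\ge70$ GeV. In each channel with $I=1/2,3/2$ and $S=1/2,3/2,5/2$, the spectrum of $H$ starts at $E_{\rm th}$, and $E_{\rm th}$ is not an eigenvalue. There is no bound state of any orbital angular momentum or parity at or below this threshold.*

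*Proof.* All the bounds improve as $M$ grows, so we evaluate them at $M=70$:

$$
\tfrac34E_C\ge3.372,\qquad \delta\le0.016,\qquad \bar r\le0.1131,\qquad \tfrac{27}2F_{qQ}+3F_{QQ}\le0.072 .
$$

Combine Eqs. (6), (8), (10) and (12) with $\theta=19/20$. The constant term is at least $3.372-0.032-0.948-0.072-2=0.32$. Hence

$$
\langle\chi,(H-E_{\rm th})\chi\rangle\ge Y^2\equiv0.32\,\|\chi\|^2+\tfrac1{20}\|T_q^{1/2}\chi\|^2 .
$$

In the other sector, set $K=\epsilon_s+h_B-E_{\rm th}\ge0$ and

$$
X^2\equiv\langle u,(H-E_{\rm th})u\rangle=\langle u,Ku\rangle+\frac{\|\mathbf pu\|^2}{2\mu}.
$$

Since $\|\mathbf pu\|\le\sqrt{6m}\,X$, Eq. (17) gives

$$
|\langle\chi,W_Cu\rangle|\le0.154\,\|T_q^{1/2}\chi\|\,X,\qquad \|W_Su\|\le0.0712\,X .
$$

To treat $W_L$, split $u=u_<+u_>$ according to whether $K\le0.1$ or $K>0.1$. This splitting commutes with $\mathbf p$. On $u_<$ we have $h_B\le2.1$, so Eq. (A2) gives $\lambda\|\varrho\,\mathbf pu_<\|\le2.41\sqrt2\,\|\mathbf pu\|$. On the other part, $\|u_>\|^2\le10\langle u,Ku\rangle$. Applying one of the two bounds in Eq. (17) to each part, and then Cauchy–Schwarz,

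$$
\|W_Lu\|\le\bar r\,\big[3m(2.41)^2+5\lambda^2\big]^{1/2}X\le0.269\,X .
$$

It follows that

$$
|\langle\chi,Wu\rangle|\le\left[20(0.154)^2+\frac{(0.341)^2}{0.32}\right]^{1/2}XY\le0.92\,XY,
$$

and therefore

$$
\langle\Psi,(H-E_{\rm th})\Psi\rangle\ge X^2+Y^2-1.84\,XY\ge0.08\,(X^2+Y^2).
$$

The right-hand side is positive for every nonzero normalizable $\Psi$. The energy $E_{\rm th}$ is approached by taking $\chi=0$, the threshold hadrons in $u$, and an increasingly wide wave packet in $\mathbf R$. ∎

The observed $P_c$ states lie above the lowest threshold, so we next examine the continuum. Let $\Gamma(E)$ map a state of $H_P=PHP$ to its amplitudes on the energy shell, normalized by $\Gamma^\dagger\Gamma=\delta(E-H_P)$.

**Theorem 2.** *Fix any $e_*>0$ and let $E_*=\epsilon_0+e_*$. For sufficiently large $M$, the spectrum of $H$ below $E_*$ is purely absolutely continuous. The multichannel scattering matrix is*

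$$
\mathcal S(E)=1+2\pi i\,g\;\Gamma(E)\sum_{i=1}^3\delta^3(\mathbf x_i)\,\Gamma(E)^\dagger+O(M^{-11/4}),\qquad g=\frac{4\pi\gamma\sqrt{2m}}{3\kappa\,M^{5/2}} . \tag{18}
$$

*The error is in operator norm and is uniform for $E<E_*$. The coefficient $\gamma$ is the pure number*

$$
\gamma=\sum_{\alpha=1}^3\Big\langle r_\alpha\varphi,\Big(1-\nabla^2+\frac1{4r}\Big)^{-1/2}r_\alpha\varphi\Big\rangle,\qquad \varphi=\frac{e^{-r}}{\sqrt\pi},\qquad 2.05<\gamma<2.23 . \tag{19}
$$

*In particular, all eigenphases are $O(M^{-5/2})$ throughout this range. None passes through $\pi/2$, so there is no resonance, however narrow.*

*Proof.* From now on, $C$ denotes constants that may depend on $e_*$ but not on $M$ or $E$. For large $M$, Eqs. (8), (10) and (12) with $\theta=1/2$ give

$$
B\equiv\bar P(H-E_*)\bar P\ge\tfrac12(E_C+T_q).
$$

Define $Z=B^{-1/2}WP$. Equation (17) gives

$$
\|Zu\|\le CM^{-1}\|(1+p^2)^{1/2}u\| . \tag{20}
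$$

Only finitely many baryon states $\Phi_n$ have energy at most $e_*+1$. These states and their gradients decay faster than any power [12]. For $u=\phi_s\Phi_nw(\mathbf R)$, we claim that

$$
\sum_i\|u/x_i\|+M\|(W_L+W_S)u\|\le C\|w/R\| . \tag{21}
$$

Every denominator in Eqs. (14)–(16) is of the form $y=|\mathbf R+\boldsymbol\xi_i+t\mathbf r|$ with $|t|\le1/2$. It satisfies

$$
\frac1y\le\frac1R\left(1+\frac{\varrho+r}{y}\right).
$$

Apply Hardy's inequality in $\boldsymbol\xi_i$ to the last term, at fixed $\mathbf R$ and $\mathbf r$. The remaining integrals are moments of $\Phi_n$ and $\nabla\Phi_n$, multiplied by moments of $r$ bounded in Sec. III A. This proves Eq. (21). With Eq. (14), it also gives $\|Zu\|\le CM^{-1}\|w/R\|$.

For $\operatorname{Re}z\le E_*$, let $G_0=(H_P-z)^{-1}$ and $\mathcal K=ZG_0Z^\dagger$. We estimate $\mathcal K$ separately in two sets of channels.

- For baryon energies above $e_*+1$, we have $|H_P-z|\ge1+p^2/2\mu$, and Eq. (20) applies.
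- In the finitely many other channels, the free Green function is bounded in modulus by its zero-energy value. Hardy's inequality then gives $\|R^{-1}(p^2-z')^{-1}R^{-1}\|\le4$ for all $z'$, including the boundary values on the real axis. This is the classical smoothness estimate of Kato [13], and Eq. (21) applies.

Thus

$$
\|\mathcal K(z)\|\le CM^{-2}\qquad\text{uniformly for }\operatorname{Re}z\le E_* . \tag{22}
$$

Put $\bar G=(\bar PH\bar P-z)^{-1}$ and $D=B\bar G$, so that $\|D\|\le1$. Feshbach's reduction [14] reads

$$
\begin{aligned}
(H-z)^{-1}&=\bar G+(P-\bar GWP)\,G\,(P-PW^\dagger\bar G),\\
G&=G_0+G_0Z^\dagger D(1-\mathcal KD)^{-1}ZG_0 .
\end{aligned}
$$

The inverse exists for large $M$ by Eq. (22). Also, $PW^\dagger\bar G=Z^\dagger DB^{-1/2}$. Hence $\langle\Psi,(H-z)^{-1}\Psi\rangle$ stays uniformly bounded as $z$ approaches the real axis, whenever the components $w_n$ of $\Psi$ in the finitely many low channels satisfy $Rw_n\in L^2$. Such vectors are dense. Boundedness on a dense set implies purely absolutely continuous spectrum (Ref. [15], Theorem XIII.19).

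The transition operator is $\mathcal T=-Z^\dagger D(1-\mathcal KD)^{-1}Z$, and $\mathcal S=1-2\pi i\,\Gamma\mathcal T\Gamma^\dagger$. An on-shell state $\Gamma^\dagger\beta$ has components

$$
w_n(\mathbf R)=\frac{\sqrt{\mu k_n}}{(2\pi)^{3/2}}\int d\omega\;e^{ik_n\boldsymbol\omega\cdot\mathbf R}\beta_n(\boldsymbol\omega).
$$

The imaginary part of the free resolvent bound gives $\|w_n/R\|\le C\|\beta\|$. Consequently $\|Z\Gamma^\dagger\|\le C/M$, and

$$
\mathcal S(E)=1+2\pi i\,\Gamma W^\dagger(\bar PH\bar P-E)^{-1}W\Gamma^\dagger+O(M^{-4}). \tag{23}
$$

Appendix B evaluates the second term and proves Eqs. (18) and (19). ∎

For elastic scattering on a baryon with no orbital angular momentum, Eq. (18) gives the phase shifts

$$
\delta_L(k)=\frac{6\sqrt2\,\gamma\,m^{3/2}}{\kappa\,M^{5/2}}\;k\,\big\langle j_L^2(k\xi_1)\big\rangle+O(M^{-11/4}), \tag{24}
$$

where the average is over the baryon wave function. The interaction is attractive and, at this order, independent of the heavy-quark spin. The string tension enters only through the baryon. The exponent $5/2$ is sharp, because the coefficient in Eq. (24) is positive.

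This power differs from the $M^{-3}$ of the chromoelectric polarizability in the multipole expansion of QCD [16]. A static light quark would feel a polarization potential proportional to $-M^{-3}/x^4$, which is not integrable at the origin. Its recoil cuts off this singularity at $x\sim(mE_C)^{-1/2}$, supplying the extra factor $M^{1/2}$. Recoil softens polarization forces in a similar way in atomic physics [17]. The exponent is a property of the nonrelativistic model and should not be transferred to QCD.

The color van der Waals force [9] is included in both theorems. Its long tail does not produce binding for $M\ge70$ GeV. The error in Eq. (24) is an absolute one, so that equation does not define a scattering length as $k\to0$.

We now compare with earlier work. The states of Refs. [2,3] consist of a ground-state heavy pair and light quarks with excitation energies that stay bounded as $M$ grows. They would fall in the range covered by Theorem 2. They therefore survive neither as bound states nor as resonances in the limit used to motivate them.

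Reference [7] treats a color-diagonal potential between weakly coupled hadrons. Our theorems control the mixing with all other color states, for constituent light quarks and a confining interaction. We know of no earlier proof of the absence of binding for the complete Hamiltonian (1), nor of the law (18).

Some condition on $M$ is expected in Theorem 1, given the shallow $\bar D^*\Sigma_c^*$ state found at the charm mass [6]. The value 70 GeV is sufficient but not optimal, mainly because Eq. (12) discards the zero-point energy of confinement. The constants in Theorem 2 have not been evaluated. At the charm and bottom masses, we establish only that the frozen-color sector, Eq. (4), cannot bind. The unrestricted problem at those masses still rests on numerical work. The narrow charm resonances of Ref. [5] are not in conflict with our results.

Finally, the cancellation in Eq. (4) holds for any number of light quarks in an overall singlet. A frozen singlet pair therefore cannot bind to a nucleus either. In this model, an attraction of the kind proposed in Ref. [18] requires the octet components. Equation (18) gives its leading strength for a single nucleon.

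## V. SUMMARY

We have treated the AL1 five-body problem for $Q\bar Qqqq$ without freezing color or restricting the orbital motion. No spin–isospin channel is bound for $M\ge70$ GeV. For large $M$, any fixed energy range above threshold is also free of embedded states and resonances. The scattering matrix reduces to that of the contact potential $-g\sum_i\delta^3(\mathbf x_i)$ in first order, with $g\propto M^{-5/2}$ given by Eqs. (18) and (19).

The Coulomb correlation between the heavy quarks thus decouples them from the light quarks. Hidden-flavor pentaquarks in this model require the color mixing that this correlation suppresses. Extending the exclusion of bound states down to the bottom mass remains open.

## APPENDIX A: BARYON ESTIMATES

**Threshold.** Take three light quarks with spin $3/2$ and the Gaussian wave function $\exp(-\varrho^2/6b^2)$. For $I=3/2$, use it with $L=0$. For $I=1/2$, multiply it by the Jacobi vectors to form the mixed-symmetry state with $L=1$. In the latter state, each pair is in an $S$ or a $P$ wave with probability $1/2$.

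With $n=(1+2b^2/r_0^2)^{-1}$, the expectation value of $h_B$ is

$$
\frac{3+L}{2mb^2}+\frac32\sqrt{\frac2\pi}\left[2\lambda b\Big(1+\frac L6\Big)-\frac\kappa b\Big(1-\frac L6\Big)\right]+\frac32F_{qq}\,n^{3/2}\Big[1-\frac L2(1-n)\Big]. \tag{A1}
$$

Here $F_{qq}=0.7246$ and $r_0=2.135$. At $b=3$, Eq. (A1) is below $1.62$ for $L=0$ and below $1.99$ for $L=1$. Coupling these baryons to the $s=1$ quarkonium produces all three values of $S$. Since $\epsilon_1-\epsilon_0<0.003$ for $M\ge70$, Eq. (6) follows.

**Size.** Let $\Phi$ belong to the spectral subspace $h_B\le e$. The kinetic term gives the identity

$$
\operatorname{Re}\langle\varrho\Phi,h_B\Phi\rangle=\Big\langle\varrho^{1/2}\Phi,\Big(h_B-\frac{3}{8m\varrho^2}\Big)\varrho^{1/2}\Phi\Big\rangle .
$$

Hardy's inequality in six dimensions reads $T_B\ge6/(m\varrho^2)$, so $T_B/16$ absorbs the negative term. By Sec. III B, the remaining $15T_B/16$ together with the Coulomb and spin terms is at least $-0.31$. The triangle inequality gives $\frac\lambda2\sum_{i<j}r_{ij}\ge\lambda\varrho/\sqrt2$. Therefore

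$$
\frac{\lambda}{\sqrt2}\|\varrho\Phi\|^2\le\operatorname{Re}\langle\varrho\Phi,(h_B+0.31)\Phi\rangle .
$$

Since $0\le h_B+0.31\le e+0.31$ on this subspace,

$$
\lambda\|\varrho\Phi\|\le\sqrt2\,(e+0.31)\,\|\Phi\| . \tag{A2}
$$

## APPENDIX B: THE LEADING AMPLITUDE

Let $u=\Gamma^\dagger\beta$ with $\|\beta\|=1$. Write $u=\phi(r)\psi(\mathbf x_1,\mathbf x_2,\mathbf x_3)$, where $\phi$ equals $\phi_s$ on pair spin $s$. Let $\psi_i$ be the restriction of $\psi$ to $\mathbf x_i=0$.

The functions $w_n$ and their gradients are uniformly bounded. With the decay of the $\Phi_n$, this has two consequences:

- As a function of $\mathbf x_i$ with values in $L^2$ of the other two positions, $\psi$ is uniformly bounded and Lipschitz.
- The $H^1$ norm and the second spatial moments of $\psi_i$ are uniformly bounded.

Define $A=\bar PH\bar P-E$ and, on the octet sector, $A_0=h_8+E_C+T_q$. Write $\|\Xi\|_A^2=\langle\Xi,A^{-1}\Xi\rangle$, and similarly for $A_0$. Both norms are at most $CM^{-1/2}\|\Xi\|$. We will show that

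$$
\|Wu\|_A^2=g\sum_i\|\psi_i\|^2+O(M^{-11/4}). \tag{B1}
$$

The norm of a self-adjoint operator is the supremum of the moduli of its expectation values. Thus Eqs. (23) and (B1) imply Eq. (18).

**Step 1: isolating the Coulomb source.** Put $\Xi_0=\kappa\sum_i\nu_id_i\,\phi\,\psi_i$. We have

$$
\int d^3x_i\,d_i^2=4\pi r,\qquad \int d^3x_i\,d_i^2\min(1,x_i^2)\le Cr^2 . \tag{B2}
$$

The identity follows from Parseval's formula. The inequality follows from the identity for $r\ge1$ and from Eq. (13) for $r<1$. Equations (21) and (B2) give $\|Wu-\Xi_0\|\le C/M$.

Let $\Omega$ be the region $r+\sum_jx_j\le M^{1/2}$. Outside it, at least one of these four lengths exceeds $M^{1/2}/4$. Equation (B2) and the second moments of $\psi_i$ bound the squared $L^2$ norm of $\Xi_0$ there by $C(\bar r^2+\bar r/M)=O(M^{-2})$. Thus $Wu$, $\Xi_0$ and $1_\Omega\Xi_0$ differ by $O(M^{-3/2})$ in both of the norms defined above.

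**Step 2: comparing the propagators.** For any octet vector $\Xi$ supported in $\Omega$,

$$
\|\Xi\|_A^2=\big[1+O(M^{-1/2})\big]\,\|\Xi\|_{A_0}^2 . \tag{B3}
$$

For the upper bound, use Eq. (12) with $\theta=M^{-1/2}$, noting that $|E+E_C|\le C$ at scattering energies. The resulting lower bound on $A$ is positive and does not mix singlet and octet. Its octet block is at least $(1-CM^{-1/2})A_0$.

For the lower bound, choose a permutation-symmetric cutoff $\zeta$ that equals 1 on $\Omega$, vanishes outside $2\Omega$, and satisfies $|\nabla\zeta|\le CM^{-1/2}$. Set $\chi=\zeta A_0^{-1}\Xi$. On the support of $\chi$, we have $V_L\le CM^{1/2}$. By Eq. (7), the remaining terms of $A-A_0$ are at most $CM^{-1/2}T_q+CM^{1/2}$. Therefore

$$
\langle\chi,A\chi\rangle\le(1+CM^{-1/2})\langle\chi,A_0\chi\rangle .
$$

Since $\zeta\Xi=\Xi$, we have $\langle\Xi,\chi\rangle=\|\Xi\|_{A_0}^2$. Commuting $\zeta$ through the kinetic energy gives $\langle\chi,A_0\chi\rangle\le(1+CM^{-2})\|\Xi\|_{A_0}^2$. The inequality $\|\Xi\|_A^2\ge|\langle\Xi,\chi\rangle|^2/\langle\chi,A\chi\rangle$ completes the proof of Eq. (B3).

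**Step 3: evaluating $\|\Xi_0\|_{A_0}$.** Up to a phase, the Fourier transform of $d_i$ in $\mathbf x_i$ is $8\pi q_i^{-2}\sin(\mathbf q_i\cdot\mathbf r/2)$. We make two replacements, each of which changes the vector by $O(M^{-3/2})$ in the $A_0$ norm.

First, replace $2\sin(\mathbf q_i\cdot\mathbf r/2)$ by $\mathbf q_i\cdot\mathbf r$. The error estimate follows from $A_0\ge q_i^2/2m$, from $\langle r^3\rangle=O(M^{-3})$, and from

$$
\int\frac{d^3q}{q^6}\,\big[2\sin(\mathbf q\cdot\mathbf r/2)-\mathbf q\cdot\mathbf r\big]^2=Cr^3 .
$$

Second, replace $\phi_s$ by $\phi_C$. Equation (9) gives $\|\phi_s-\phi_C\|=O(M^{-1})$. The fourth-moment bound then gives $\|r(\phi_s-\phi_C)\|^2=O(M^{-3})$, which suffices because $A_0\ge E_C+q_i^2/2m$.

After these replacements, a cross term between two different light quarks is bounded by

$$
\frac{Ca^2}{E_C}\int d^9q\,\frac{|\hat\psi_i|\,|\hat\psi_j|}{q_iq_j}\le CM^{-3}\,\|\psi_i\|_{H^1}\|\psi_j\|_{H^1}.
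$$

Here we used Cauchy–Schwarz and the convergence of $\int d^3q\,q^{-2}(1+q^2)^{-1}$.

For a diagonal term, let $\tau$ be the kinetic energy of the other two light quarks and set $\Delta=h_8+E_C+\tau$. Using $|\nu_i|^2=1/8$,

$$
\frac18\int\frac{d^3q}{(2\pi)^3}\frac{(4\pi\kappa)^2}{3q^2}\Big\langle\mathbf r\phi_C,\frac{1}{\Delta+q^2/2m}\,\mathbf r\phi_C\Big\rangle=\frac{\pi\kappa^2\sqrt{2m}}{6}\,\big\langle\mathbf r\phi_C,\Delta^{-1/2}\,\mathbf r\phi_C\big\rangle ,
$$

with a sum over Cartesian components. Setting $\tau=0$ changes this by at most $C\tau M^{-7/2}$, and the mean value of $\tau$ in $\psi_i$ is bounded. Rescaling $r$ by $a$ turns the right-hand side into

$$
\frac{\pi\kappa^2\sqrt{2m}}{6}\,\frac{a^2}{\sqrt{E_C}}\,\gamma=g .
$$

The leading norm is $O(M^{-5/4})$, and all errors in that norm are $O(M^{-3/2})$. Squaring proves Eq. (B1).

**Step 4: bounds on $\gamma$.** Let $\mathcal D=1-\nabla^2+1/(4r)$. Direct differentiation gives

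$$
\mathcal D\,\mathbf r\varphi=\frac{17}{4r}\,\mathbf r\varphi,\qquad \mathcal D^{-1}\mathbf r\varphi=\frac4{25}\Big(r+\frac{16}{17}\Big)\mathbf r\varphi .
$$

The moments $\langle\mathbf r\varphi,\mathcal D^n\,\mathbf r\varphi\rangle$ for $n=-1,0,1$ are therefore $702/425$, $3$ and $51/8$. The first is the matrix element known from the quarkonium Stark shift [19]. Jensen's and the Cauchy–Schwarz inequalities give

$$
2.05<3\sqrt{8/17}\le\gamma\le\sqrt{3\cdot702/425}<2.23 .
$$
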